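\documentclass[reqno,12pt]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem{propo}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
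\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wV}{\widetilde{V}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tp}{top}

\title{On the integrality of products of hypergeometric $q$-coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delaygue, Rivoal and Roques proved that, under a combinatorial condition $H$, the product of the conjugates of a hypergeometric $q$-coordinate has integral Taylor coefficients after a rescaling. We determine all products of powers of $q$-coordinates of irreducible hypergeometric operators which have this property. The parameters and the exponents are arbitrary complex numbers, and the hypergeometric series need not be globally bounded. In particular, $H$ turns out to be necessary. For a single $q$-coordinate we obtain a complete list with no hypothesis at all, so that reducible operators are included.
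\end{abstract}

\maketitle

\section{Introduction}

Suppose that a linear differential operator has solutions $F\in1+z\C[[z]]$ and $G+F\log z$, with $G\in z\C[[z]]$. The series $q=z\exp(G/F)$ is its $q$-coordinate, and the compositional inverse of $q$ is its mirror map. For the operators of mirror symmetry these two series tend to have integer coefficients, although the denominators of $G$ involve infinitely many primes. We call a power series $g$ \emph{$N$-integral} if, for some integer $C\geq1$, the coefficients of $g(Cz)$ are integers of a number field.

We consider the hypergeometric case. A \emph{pair} $\bP=(\ba,\bb)$ consists of two unordered tuples $\ba=(\alpha_1,\dots,\alpha_r)$ and $\bb=(\beta_1,\dots,\beta_s)$ of parameters in $\C\setminus\Z_{\leq0}$, with $r+s\geq1$. We set
$$
Q_\bP(n):=\frac{(\alpha_1)_n\cdots(\alpha_r)_n}{(\beta_1)_n\cdots(\beta_s)_n},\qquad
h_\bP(n):=\sum_{j=0}^{n-1}\Big(\sum_{i=1}^r\frac1{\alpha_i+j}-\sum_{i=1}^s\frac1{\beta_i+j}\Big),
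$$
$$
F_\bP:=\sum_{n\geq0}Q_\bP(n)z^n,\quad G_\bP:=\sum_{n\geq1}Q_\bP(n)h_\bP(n)z^n,\quad f_\bP:=\frac{G_\bP}{F_\bP},\quad q_\bP:=z\exp(f_\bP).
$$
The associated operator is
$$
\cL_\bP:=B(\theta)-zA(\theta),\qquad A(x):=\prod_{i=1}^r(x+\alpha_i),\quad B(x):=\prod_{j=1}^s(x+\beta_j-1),\quad\theta:=z\frac{d}{dz}.
$$
It has a $q$-coordinate exactly when $1$ occurs at least twice in $\bb$, and this coordinate is then $q_\bP$. Following \cite{DRR}, we study $q_\bP$ for the other pairs as well.

We say that $\bP$ is \emph{irreducible} if no difference $\alpha_i-\beta_j$ is an integer, and \emph{reduced} if moreover all its parameters lie in $\Q\cap(0,1]$. Let $\bP$ be reduced, let $d$ be the least common denominator of its parameters, and let $t$ be coprime to $d$. Write $\langle x\rangle$ for the representative of $x$ modulo $\Z$ in $(0,1]$. The pair $t\bP:=(\langle t\ba\rangle,\langle t\bb\rangle)$ is called a \emph{conjugate} of $\bP$, and we set
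$$
\Delta_t(x):=\#\{i:\langle t\alpha_i\rangle\leq x\}-\#\{j:\langle t\beta_j\rangle\leq x\},\qquad S_\bP:=\sum_{t\in(\Z/d\Z)^\times}f_{t\bP}.
$$
For a reduced pair, $H$ denotes the following assertion.
\begin{quote}
$H$: ``We have $r=s$ and, for every $t$ coprime to $d$, we have $\Delta_t\geq1$ on $[m_t,1)$, where $m_t$ is the smallest parameter of $t\bP$.''
\end{quote}
Delaygue, Rivoal and Roques proved the following result \cite[Theorem 3, Assertions (2) and (3)]{DRR}. Their statement covers irreducible pairs with rational parameters and also gives explicit rescalings and roots.

\begin{theoA}[Delaygue, Rivoal, Roques]
Let $\bP$ be a reduced pair such that $F_\bP$ is $N$-integral.
\begin{itemize}
\item[$(a)$] The series $q_\bP$ is $N$-integral if and only if $H$ holds and $q_{t\bP}=q_\bP$ for all $t$.
\item[$(b)$] If $H$ holds, then $\exp(S_\bP)=\prod_t(q_{t\bP}/z)$ is $N$-integral.
\end{itemize}
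\end{theoA}

Theorem A concerns two particular monomials in the series $q_\bP/z$. The purpose of this article is to decide the $N$-integrality of an arbitrary monomial $\prod_i(q_{\bP_i}/z)^{c_i}$, without any assumption on the series $F_{\bP_i}$.

\subsection{Additional notations}

$\bullet$ A pair is \emph{admissible} if it is reduced, or if it is irreducible and $1$ occurs at least twice in $\bb$. This includes every irreducible operator $\cL_\bP$ which has a $q$-coordinate, and every term of the sums $S_\bP$.

$\bullet$ Let $X:=(1-\sqrt{1-z})/2$, so that $z=4X(1-X)$. We write $f_{a,b}$ for the series $f_\bP$ of the \emph{Gauss pair} $\bP=((a,b),(1,1))$, and we set
$$
\fb_{a,b}(z):=f_{a,b}(X)-\log(1-X),\qquad
\bB(a,b):=\Big(\big(a,b,\tfrac{a+b}2,\tfrac{a+b+1}2\big),\big(1,1,a+b,a+b\big)\Big).
$$
A product formula of Bailey gives $f_{\bB(a,b)}=\fb_{a,b}$ (Lemma \ref{bailey}). We call $\bB(a,b)$ a \emph{Bailey pair} if $a,b$ are positive rational numbers with $a+b<1$. Such a pair is reduced.

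$\bullet$ We define a set of power series by
$$
\cG:=\{f_\bP:\bP\text{ is reduced and satisfies }H\}\cup\{\fb_{a,b}:a,b\in\Q\cap(0,1)\}.
$$
Let $\sigma_t$ be the automorphism $\zeta_d\mapsto\zeta_d^t$ of the $d$-th cyclotomic field. If $\sigma\in\Gal(\Qb/\Q)$ induces $\sigma_t$, where $d$ is a common denominator of the parameters, then we set $\sigma\cdot f_\bP:=f_{t\bP}$ and $\sigma\cdot\fb_{a,b}:=\fb_{\langle ta\rangle,\langle tb\rangle}$. By Lemma \ref{bailey}, this defines an action on $\cG$.

\subsection{Statements of the main results}

Our first result is the converse of Assertion $(b)$, together with a cyclotomic refinement. Here $C'_\bP$ is the explicit constant of \cite[Section 1.1]{DRR}.

\begin{theo}\label{converse}
Let $\bP$ be a reduced pair.
\begin{enumerate}
\item The series $\exp(S_\bP)$ is $N$-integral if and only if $H$ holds.
\item If $H$ holds, then for every $c\in\Z[\zeta_d]$ we have
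$$
\exp\Big(\sum_{t\in(\Z/d\Z)^\times}\sigma_t(c)f_{t\bP}(dC'_\bP z)\Big)\in\Z[\zeta_d][[z]].
$$
\end{enumerate}
\end{theo}

Our main result says that these twisted sums, and their analogues for Bailey pairs, account for all $N$-integral monomials.

\begin{theo}\label{main}
Let $\bP_1,\dots,\bP_n$ be admissible pairs, of any lengths, let $c_1,\dots,c_n$ be complex numbers and set $f:=\sum_ic_if_{\bP_i}$. The following assertions are equivalent:
\begin{itemize}
\item[$(i)$] $\exp(f)=\prod_i(q_{\bP_i}/z)^{c_i}$ is $N$-integral;
\item[$(ii)$] $f=\sum_{g\in\cG}c(g)g$ for a finitely supported map $c:\cG\to\Qb$ such that $c(\sigma\cdot g)=\sigma(c(g))$ for all $g\in\cG$ and all $\sigma\in\Gal(\Qb/\Q)$.
\end{itemize}
\end{theo}

For reduced pairs with $r=s$, the next result turns $(ii)$ into a finite test on the parameters and the exponents.

\begin{theo}\label{indep}
Let $\bP$ run through the reduced pairs with $r=s$.
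\begin{enumerate}
\item The distinct series among the $f_\bP$ are linearly independent over $\C$.
\item All equalities between them follow from the identities of Euler and Clausen,
$$
f_{a,b}=f_{1-a,1-b}\qquad\text{and}\qquad f_{((2a,1-2a,1/2),(1,1,1))}=f_{a,1/2-a}.
$$
\item We have $f_\bP\in\cG$ if and only if $\bP$ satisfies $H$ or is a Bailey pair. Every element of $\cG$ arises in this way.
\end{enumerate}
\end{theo}

For a single $q$-coordinate, no hypothesis is needed. A reduced pair is \emph{$R$-partitioned} if it equals all its conjugates. Let $\mathcal T$ be the set of the twelve couples
\begin{gather*}
(\tfrac13,\tfrac13),\ (\tfrac13,\tfrac12),\ (\tfrac14,\tfrac14),\ (\tfrac14,\tfrac12),\ (\tfrac16,\tfrac16),\ (\tfrac16,\tfrac13),\\
(\tfrac16,\tfrac12),\ (\tfrac16,\tfrac23),\ (\tfrac18,\tfrac38),\ (\tfrac18,\tfrac58),\ (\tfrac1{12},\tfrac5{12}),\ (\tfrac1{12},\tfrac7{12}).
\end{gather*}

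\begin{theo}\label{single}
Let $\bP$ be any pair, reducible or not. Then $q_\bP$ is $N$-integral if and only if $q_\bP=z$ or $q_\bP=q_{\bP'}$, where $\bP'$ is one of the following:
\begin{enumerate}
\item an $R$-partitioned pair satisfying $H$;
\item $((a,b),(1,1))$ or $\bB(a,b)$, with $(a,b)\in\mathcal T$;
\item $\big((\frac12,\frac34,\frac54),(1,\frac32,\frac32)\big)$ or $\big((1,\frac32),(2,2)\big)$.
\end{enumerate}
\end{theo}

\subsection{Structure of the paper}

Section \ref{comments} compares these results with earlier work. Section \ref{padic} contains the $p$-adic arguments. Section \ref{galois} expresses the boundedness of denominators as invariance under a subgroup of a differential Galois group, and Section \ref{tame} applies this to one pair.

The main difficulty in Theorem \ref{main} is that the denominators of different terms might cancel. In Section \ref{factor} we write $\log q_\bP$ as a logarithmic derivative of $F_\bP$, for a derivation taken in the Lie algebra of the Galois group. Cancellations are then controlled by the prime factors of $F_\bP$ in a factorial ring. The four theorems are proved in Sections \ref{proof indep}--\ref{proof last}.

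\section{Comments on the main results and comparison with previous ones}\label{comments}

\subsection{Comments on the main results}

\subsubsection{An example}
Set $g_1=f_{1/5,2/5}$ and $g_2=f_{1/5,3/5}$. By Euler's identity they form an orbit in $\cG$, and $\sigma_2$ exchanges them. By Theorems \ref{main} and \ref{indep}, $\exp(c_1g_1+c_2g_2)$ is $N$-integral if and only if $c_1\in\Q(\sqrt5)$ and $c_2$ is its conjugate. Theorem A gives the case $c_1=c_2=2$. Another case is
$$
\exp\big(\sqrt5(g_1-g_2)\big)=1-\frac{3\sqrt5}{25}z+\frac3{125}\cdot\frac{3-5\sqrt5}2z^2+\cdots.
$$

\subsubsection{Bailey pairs}\label{bad conjugate}
Let $\bP=\bB(a,b)$ be a Bailey pair and set $\gamma=a+b$. Then
$$
(-1)\bP=\Big(\big(1-a,1-b,1-\tfrac\gamma2,\tfrac{1-\gamma}2\big),\big(1,1,1-\gamma,1-\gamma\big)\Big).
$$
Only one entry of the first tuple is below $1-\gamma$. Hence $(-1)\bP$ is not a Bailey pair, and $\Delta_{-1}(1-\gamma)=-1$. So neither $\bP$ nor $(-1)\bP$ satisfies $H$, and $F_\bP$ is not $N$-integral (Lemma~\ref{lemma H}). Nevertheless, $q_\bP$ is $N$-integral for $(a,b)\in\mathcal T$.

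\subsection{Comparison with previous results}

After work of Lian--Yau, Zudilin and Krattenthaler--Rivoal \cite{LY,Zudilin,KR}, Delaygue \cite{Delaygue} settled the $R$-partitioned case. Roques \cite{Roques1,Roques2} settled the case of reduced pairs with $r=s$ and $\bb=(1,\dots,1)$; see also \cite{MS}. The set $\mathcal T$ comes from \cite{Roques1}. Later approaches to integrality \cite{AS,BV,VM} concern factorial ratios or operators with maximal unipotent monodromy. We know of no earlier necessary condition for the integrality of a product of $q$-coordinates.

Two questions are raised in \cite[Section 2.3]{DRR}. The first is whether Assertion $(a)$ survives when $F_\bP$ is not assumed $N$-integral; Section \ref{bad conjugate} shows that it does not. The second asks for an explicit description of the $N$-integral cases, which Theorem \ref{single} provides.

Several of our tools are borrowed. The sufficiency statements rest on Dwork's congruence \cite{Dwork}, in the form given in \cite{DRR}, and Lemma \ref{lemma H} is an argument from \cite{Christol} and \cite[Section 9.1.2]{DRR}. Differential Galois theory was used to compare two $q$-coordinates by Roques \cite{Roques2}. Simply connected Galois groups were used to study relations between holonomic functions by Roques and Singer \cite{RS}. Our treatment of irrational parameters follows a known proof of Galochkin's theorem; see \cite[Section 2]{FY}.

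\subsection{Open questions}

$\bullet$ Theorem \ref{main} is false for arbitrary pairs (see the remark at the end of Section \ref{proof last}). Which monomials are $N$-integral when reducible pairs are allowed?

$\bullet$ We do not improve the root of $\exp(S_\bP)$ found in \cite{DRR}. What are the best root and the best rescaling in Theorem \ref{converse}?

\section{Valuations and congruences}\label{padic}

We omit the subscript $\bP$ when possible. Let $\cK$ be the set of Puiseux series over $\C$ whose coefficients lie in a finitely generated ring. It is a differential field, and the usual proof of Eisenstein's theorem shows that it is algebraically closed. A series over a number field lies in $\cK$ if and only if it is $\fp$-integral for almost all primes $\fp$. If $\exp(f)$ is $N$-integral, then $\theta f\in\cK$.

\subsection{The valuation of the coefficients}

Let the parameters of $\bP$ lie in a number field. Let $\fp$ be a prime of this field above $p$, with valuation $v$ normalized by $v(p)=1$. For a parameter $\gamma$, set $\varepsilon_\gamma=1$ if it is an entry of $\ba$ and $\varepsilon_\gamma=-1$ if it is an entry of $\bb$.

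Taking norms gives $v(\gamma+j)=O(\log(j+2)/\log p)$ for $j\geq0$. It follows that $F$, $G$ and $f$ have a positive radius of convergence at every $\fp$. For almost all $\fp$, a parameter which is congruent to a rational integer lies in $\Z_p$, by Hensel's lemma. Counting the $j<n$ such that $p^\ell$ divides $\gamma+j$, we get, uniformly in these $\fp$,
\begin{equation}\label{growth}
v(Q(n))=\frac{\delta n}{p-1}+O\Big(1+\frac{\log n}{\log p}\Big),\qquad\delta:=\sum_{\gamma\in\Z_p}\varepsilon_\gamma.
\end{equation}
If $p$ splits completely, then $\delta=r-s$.

\begin{Lemma}\label{lemma H}
Let $\bP$ be reduced with $r=s$. If $F\in\cK$, then $\Delta_t\geq0$ on $[0,1)$ for all $t$. If moreover $\theta f\in\cK$, then $H$ holds.
\end{Lemma}

\begin{proof}
Let $p$ be a large prime with $tp\equiv1\bmod d$. The only $j\in[0,p)$ such that $p$ divides $\gamma+j$ is $p\langle t\gamma\rangle-\gamma$. Hence, for $0<n<p$ and $x=n/p$, we have $v(Q(n))=\Delta_t(x)$ and $ph(n)\equiv\eta(x)\bmod p$, where
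$$
\eta(x):=\sum_{\langle t\gamma\rangle\leq x}\frac{\varepsilon_\gamma}{\langle t\gamma\rangle}=\frac{\Delta_t(x)}x+\int_0^x\Delta_t(u)\frac{du}{u^2}.
$$
The first assertion follows. If $H$ fails, then some $\Delta_t$ vanishes on an interval contained in $(m_t,1)$. There $\eta$ is a fixed positive rational number. So for large $p$ there is $n<p$ with $v(Q(n)h(n))=-1$. But if $\theta f\in\cK$, then $G=fF$ is $p$-integral in degrees less than $p$.
\end{proof}

\begin{Lemma}\label{lemma F}
Let $\bP$ have algebraic parameters and $r=s$. If $\theta f$ and $\theta F/F$ lie in $\cK$, then so does $F$.
\end{Lemma}

\begin{proof}
Fix $\fp$ above a large prime $p$. If $\delta\geq0$, then $F$ converges on the open unit disc. It has no zero there because $\theta F/F$ is $\fp$-integral, so $F$ is $\fp$-integral. It remains to exclude $\delta<0$.

Cut $[0,p^2)$ into $p$ intervals of $p$ consecutive integers. At most $2r$ of them contain an integer $j$ such that $v(\gamma+j)\geq2$ for some parameter $\gamma$. So there is a run of at least $(p-2r)/(2r+1)$ consecutive intervals with no such $j$. Set $w(n):=v(Q(n))+n/(2p)$. Let $n_0$ minimize $w$ on the first interval of the run, and set $n_i:=n_0+ip$.

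Within the run we have $w(n+p)=w(n)+\delta+\frac12$. On $[0,p^2)$ we have $w(n)=(\delta+\frac12)n/p+O(1)$, by \eqref{growth}. Hence there is $i_0$, independent of $\fp$, such that $w(n_i)\leq w(n)$ for all $n\leq n_i$, provided that $i\geq i_0$ and $n_i$ lies in the run. The coefficients $f_m$ of $f$ satisfy $v(f_m)+m/(2p)\geq-\frac12$ for $m<p^2$. The coefficient of $z^{n_i}$ in $G=fF$ therefore gives $v(h(n_i))\geq-\frac12$. Thus
$$
0\equiv p\big(h(n_{i+1})-h(n_i)\big)\equiv\sum_{\gamma\in\Z_p}\frac{\varepsilon_\gamma}{u_\gamma+i}\mod\fp
$$
for more than $2r$ consecutive values of $i$, where the $u_\gamma\in\Z_p$ do not depend on $i$. The numerator of this rational function of $i$ has degree less than $2r$ and leading coefficient $\delta\not\equiv0$. This is a contradiction.
\end{proof}

\begin{Lemma}\label{borel}
Let $f$ be a $\Qb$-linear combination of series $f_\bP$ with algebraic parameters and $r<s$. If $\theta f\in\cK$, then $f$ is rational.
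\end{Lemma}

\begin{proof}
The series $\theta f$ is integral at almost all finite places and has a positive radius of convergence at the others. It is meromorphic on $\C$ at every infinite place. By the Borel--Dwork theorem \cite{Dwork60}, it is rational. As $f$ is meromorphic on $\C$, it is rational too.
\end{proof}

\subsection{Dwork's congruences}

We use the Dieudonn\'e--Dwork lemma in the following form. Let $\fp$ be unramified, with Frobenius element $\sigma$, and let $f(0)=0$. Then $\exp(f)$ is $\fp$-integral if and only if
\begin{equation}\label{DD}
f^\sigma(z^p)\equiv pf(z)\mod\fp,
\end{equation}
where $\sigma$ acts on the coefficients. The next result is contained in \cite[Theorem 2 and Lemma 21]{DRR}.

\begin{theoB}[Dwork; Delaygue, Rivoal, Roques]
Let $\bP$ be a reduced pair satisfying $H$ and let $p$ be a prime. There is $t$ coprime to $d$, with $tp\equiv1\bmod d$ if $p\nmid d$, such that
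$$
f_{t\bP}(C'_\bP z^p)\equiv pf_\bP(C'_\bP z)\mod p\Z_p[[z]].
$$
The constant $C'_\bP$ is the same for all conjugates of $\bP$. For almost all $p$, it can be replaced by $1$.
\end{theoB}

Applying $\theta$ and arguing by induction on the degree, we get $\theta f_\bP(C'_\bP z)\in\Z[[z]]$. For Theorem \ref{single} we need the larger set $\cG^+:=\cG\cup\{\fb_{a,1}:a\in\Q\cap(0,1]\}$.

\begin{Lemma}\label{bailey}
We have $f_{\bB(a,b)}=\fb_{a,b}$ for all $a,b>0$. The action of $\Gal(\Qb/\Q)$ is well defined on $\cG^+$. If $g\in\cG^+$, if $p$ is large and if $\sigma$ induces $\sigma_p$, then
\begin{equation}\label{cong}
(\sigma^{-1}\cdot g)(z^p)\equiv pg(z)\mod p\Z_p[[z]].
\end{equation}
\end{Lemma}

\begin{proof}
Let $\bB_\epsilon(a,b)$ be $\bB(a,b)$ with its second tuple replaced by $(1,1-\epsilon,a+b,a+b+\epsilon)$. Bailey's formula \cite{Bailey} reads
$$
F_{\bB_\epsilon(a,b)}(z)={}_2F_1(a,b;1-\epsilon;X)\,{}_2F_1(a,b;a+b+\epsilon;X).
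$$
Adding $\epsilon$ to all the parameters of $\bB_\epsilon(a,b)$ gives $\bB_{-\epsilon}(a+\epsilon,b+\epsilon)$. With Euler's transformation, we obtain
$$
\frac{F_{\bB_{-\epsilon}(a+\epsilon,b+\epsilon)}(z)}{F_{\bB_\epsilon(a,b)}(z)}=(1-X)^{-\epsilon}\,\frac{{}_2F_1(a+\epsilon,b+\epsilon;1+\epsilon;X)}{{}_2F_1(a,b;1-\epsilon;X)}.
$$
The derivative at $\epsilon=0$ is the first assertion.

For pairs satisfying $H$, \eqref{cong} is Theorem B. It therefore holds for $f_{a,b}(z)-\log(1-z)$, where $a,b\in\Q\cap(0,1]$. For odd $p$ we have $X(z^p)^n/n\equiv X(z)^{pn}/n\bmod p$. So $\phi(X(z^p))\equiv\phi(X(z)^p)$ whenever $\theta\phi$ is $p$-integral, and \eqref{cong} follows for $\fb_{a,b}$. Finally, \eqref{cong} for infinitely many $p$ determines $\sigma^{-1}\cdot g$ from the series $g$, so the action is well defined.
\end{proof}

\begin{propo}\label{frobenius}
Let $f=\sum_{g\in\cG^+}c(g)g+\kappa+f_>$ be a series without constant term. Assume that the sum is finite, that the $c(g)$ are algebraic, that $\kappa\in\cK$ is a power series over a number field, and that $f_>$ is a $\Qb$-linear combination of series $f_\bP$ with algebraic parameters and $r>s$. Then $\exp(f)$ is $N$-integral if and only if $\kappa+f_>=0$ and
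\begin{equation}\label{equivariant}
\sum_g\sigma(c(g))\,g=\sum_gc(\sigma\cdot g)\,g\qquad\text{for all }\sigma\in\Gal(\Qb/\Q).
\end{equation}
\end{propo}

\begin{proof}
Choose a Galois number field $K$ which contains all the data and the relevant roots of unity. Assume that $\exp(f)$ is $N$-integral and set $\psi:=\kappa+f_>$. Let $p$ be large and split completely in $K$. By \eqref{DD} and \eqref{cong}, we have $\psi(z^p)\equiv p\psi(z)\bmod\fp$. Hence $\theta\psi$ is $\fp$-integral, so $\psi$ and $f_>$ converge on the open unit disc.

By \eqref{growth}, $f_>$ is a quotient of two series which converge on the closed unit disc. Gauss norms being multiplicative, $f_>$ has bounded coefficients, and so has $\psi$. The supremum $|\psi|$ of their absolute values satisfies $|\psi|\leq\max(|p||\psi|,|p|)$. Thus $\psi\equiv0\bmod\fp$ for infinitely many $\fp$, and $\psi=0$.

Now let $\psi=0$. By \eqref{cong}, for large $\fp$ with Frobenius element $\sigma$, Congruence \eqref{DD} is the reduction of \eqref{equivariant} modulo $\fp$. By Chebotarev's theorem, \eqref{equivariant} is thus equivalent to the $\fp$-integrality of $\exp(f)$ for almost all $\fp$. At the remaining primes $\exp(f)$ has a positive radius of convergence, so a rescaling makes it integral.
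\end{proof}

\section{Differential Galois groups}\label{galois}

\subsection{The group $\Lambda$}

We work in the universal Picard--Vessiot field over $\C((z))$ \cite[Section 3.2]{vdPS}. It contains $\cK$ and the field $\cE$ generated over $\C$ by $\log z$ and all $z^a$, $a\in\C$. Let $\Omega$ be a Picard--Vessiot extension of $\C(z)$ in this field, with group $\Gamma$. We set
$$
\Lambda:=\Gal(\Omega/\Omega\cap\cK).
$$
This group is connected because $\cK$ is algebraically closed. When $\Omega$ is enlarged, the new group $\Lambda$ maps onto the old one. We always take $\Omega$ large enough to contain the finitely many solution spaces under discussion.

We call $x\in\Omega$ \emph{tame} if $\theta x\in\cK$. By the Galois correspondence, this means that $\lambda x-x\in\C$ for all $\lambda\in\Lambda$. Equivalently, $Zx\in\C$ for all $Z\in\Lie\Lambda$, the Lie algebra acting by derivations.

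Let $T_0\in\Gamma$ be the formal monodromy at $0$. It preserves $\Omega\cap\cK$, so it normalizes $\Lambda$. When only pairs with $r\leq s$ are involved, the solutions are analytic functions and $T_1$ denotes the monodromy at $1$. When only pairs with $r=s$ are involved, an element fixed by $T_0$ and $T_1$ is rational, by Schlesinger's density theorem.

\subsection{Hypergeometric modules}

For a pair $\bP$, let $k$ be the number of integer entries of $\bb$, and set
$$
y:=G+F\log z,\qquad\tau:=y/F=\log z+f,\qquad V:=\ker\cL,\qquad\wV:=\ker\theta^2\cL.
$$
We have $\cL F=B(0)$ and $\cL y=B'(0)+B(0)\log z$, so that $F,y\in\wV$. The following facts are standard; see \cite[Sections 2 and 3]{BH} and \cite[Sections 3.1--3.3]{Katz}.

$\bullet$ If $r=s$, then $\theta^2\cL$ is a Fuchsian hypergeometric operator, and $T_1-1$ has rank at most $1$ on $\wV$. If $r\neq s$, then the only singular points are $0$ and $\infty$. The point $0$ is regular if $r<s$, and $\infty$ is regular if $r>s$.

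$\bullet$ Let $\bP$ be irreducible with $r\leq s$. Then $V$ is a nontrivial irreducible $\Gamma$-module, which determines $\bP$ modulo $\Z$. On $V$, the eigenvalues of $T_0$ are the $e^{-2\pi\ii\beta_j}$, with one Jordan block for each distinct eigenvalue. If $r=s$, then $T_1\neq1$ on $V$, and the eigenvalues of $T_0T_1$ are the $e^{-2\pi\ii\alpha_j}$.

\begin{Lemma}\label{no rational}
Let $\bP$ be irreducible, with $r\leq s$ and with all real parts of parameters in $(0,1]$. Then $F$ is not rational, and $\cL w=1$ has no rational solution.
\end{Lemma}

\begin{proof}
If $r<s$, then $F$ is entire and not a polynomial. If $r=s$ and $F$ is rational, then its only finite pole is $1$, so $Q(n)=R(n)$ for large $n$ and a polynomial $R$. Then $A(x)/B(x+1)=R(x+1)/R(x)$, which contradicts irreducibility. Finally, $B$ has no nonzero integer root. So a Laurent series with $\cL w=1$ exists only if $B(0)\neq0$, and it then equals $F/B(0)$.
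\end{proof}

\begin{Lemma}\label{unipotent}
Let $\bP_1,\dots,\bP_n$ be distinct admissible pairs with $r_j\leq s_j$. Let $k_i\leq1$ and $w\in V_i$. There is $u\in\Gamma$ with $uy_i=y_i+w$ which fixes $F_i$, every element of $V_i$ and of $\Omega\cap\cE$, and all $F_j$, $y_j$ with $j\neq i$ together with their images under $\Gamma$.
\end{Lemma}

\begin{proof}
Let $\Omega_0$ be the differential field generated by $\log z$ and all $V_j$. Its group is $\Gamma_0\times\mathbb G_a$, with $\Gamma_0$ reductive. We may assume that $\Omega$ is generated over $\Omega_0$ by the $\wV_j$ with $k_j\leq1$. Set $U:=\Gal(\Omega/\Omega_0)$ and $J:=\C\oplus\C\log z$. The operator $\cL_j$ identifies $\wV_j/V_j$ with $J$, and $u\mapsto u-1$ identifies $U$ with a submodule of $\bigoplus_{k_j\leq1}\Hom(J,V_j)$.

These $V_j$ are pairwise non-isomorphic, because the corresponding pairs are reduced. So $U=\bigoplus J_j\otimes V_j$, where $J_j$ is a $\mathbb G_a$-stable subspace of the dual $J^*$. If $J_j\neq J^*$, then $J_j$ annihilates $1$. In that case $\cL_j^{-1}(\C)$ is a module over $\Gamma_0\times\mathbb G_a$, and its $\Gamma_0$-invariant line gives a rational solution of $\cL_jw=1$. This contradicts Lemma \ref{no rational}.

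Hence $U$ is the whole direct sum. Since $\cL_iy_i\notin\C\,\cL_iF_i$, it contains the required element. This element fixes $\Omega\cap\cE$, because $U$ is unipotent while the group of $\Omega\cap\cE$ over $\C(z,\log z)$ is diagonalizable.
\end{proof}

\section{The case of one pair}\label{tame}

\begin{propo}\label{one pair}
Let $\bP$ be a pair with algebraic parameters and $r=s$, reducible or not. Assume that $\tau$ is tame. Then $f$ is rational, or $f-g\in\cK$ for some $g\in\cG^+$. If $\theta f$ is transcendental over $\C(z)$, then one can take $g\in\cG$.
\end{propo}

\begin{proof}
$\bullet$ \emph{Case 1: $\theta F/F\in\cK$.} By Lemma \ref{lemma F}, we have $F\in\cK$. So $\lambda F=F$ and $\lambda y=y+\chi(\lambda)F$ for $\lambda\in\Lambda$, with $\chi(\lambda)\in\C$.

Translate each parameter by an integer so that its real part lies in $(0,1]$, and delete the entries common to the two tuples. Call the result $\bP^0$; it may be empty. There is a rational function $R=R_2/R_1$, with $R(0)=1$ and with no zero or pole in $\Z_{\geq0}$, such that
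$$
Q(n)=Q^0(n)R(n),\qquad h(n)=h^0(n)+\frac{R'(n)}{R(n)}-R'(0).
$$
If $\bP^0$ is empty, then $F\in\cK$ forces $R$ to be a polynomial, as one sees at large split primes. Then $f$ is rational.

Assume that $\bP^0$ is not empty. The two formulas above give
\begin{equation}\label{contiguous}
R_1(\theta)F=R_2(\theta)F^0,\qquad R_1(\theta)y=R_2(\theta)\big(y^0-R'(0)F^0\big).
\end{equation}
We claim that $R_2(\theta)$ is injective on $\wV^0$. Its kernel is a $\Gamma$-module on which $T_1$ is trivial, so it meets $V^0$ trivially, and $\cL^0$ embeds it in $\C\oplus\C\log z$. If it were nonzero, it would contain a $\Gamma$-invariant solution of $\cL^0w=1$, contrary to Lemma \ref{no rational}.

Thus \eqref{contiguous} gives $\lambda F^0=F^0$ and $\lambda y^0=y^0+\chi(\lambda)F^0$. So $F^0\in\cK$ and $f-f^0\in\cK$. In particular, $F^0$ is a $G$-function. By the Andr\'e--Chudnovsky--Katz theorem \cite{Andre}, its minimal operator has rational exponents. As $F^0$ is not rational, the $\Gamma$-module which it generates contains $V^0$. Hence the parameters of $\bP^0$ are rational. By Lemma \ref{lemma H}, $\bP^0$ satisfies $H$, so $f^0\in\cG$.
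\medskip

$\bullet$ \emph{Case 2: $\theta F/F\notin\cK$.} If $T_1\tau=\tau$, then $f$ is rational. So assume that $T_1\tau\neq\tau$. The space $\{w\in\wV:\tau w\in\wV\}$ is stable under $T_0$. It contains $\lambda F$ for all $\lambda\in\Lambda$, because $\tau$ is tame. Since $\Lambda$ does not preserve $\C F$, this space contains a $T_0$-stable plane $W$ with $F\in W$.

Let $\ell$ be a linear form on $\wV$ whose kernel is the fixed space of $T_1$. The map $w\mapsto(\ell(w),\ell(\tau w))$ is injective on $W$, because $T_1\tau\neq\tau$. Let $w_1,w_2\in W$ be the preimages of $(0,1)$ and $(-1,0)$, and set $\widetilde\tau:=w_2/w_1$. Then $T_1$ fixes $w_1$, $\tau w_1+w_2$ and $\tau w_2$. It therefore fixes $\tau+\widetilde\tau$ and $\tau\widetilde\tau$, so it exchanges $\tau$ and $\widetilde\tau$. Moreover, $T_0\widetilde\tau=\mu(\widetilde\tau)$ for a homography $\mu$.

Now regard $\tau$ as a function of $X$, and let a prime denote $d/dX$. The loops around $X=0,\frac12,1$ act as $T_0$, $T_1^2$, $T_1T_0T_1^{-1}$. They send $\tau$ to $\tau+2\pi\ii$, $\tau$, $\mu(\tau)$ respectively. We compare $\tau$ with a function
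$$
\tau^*=\log X+f_{a,b}(X)+\text{constant}=\log z+\fb_{a,b}+\text{constant}.
$$
The Wronskian of the Gauss equation gives
\begin{equation}\label{wronskian}
X{\tau^*}'=(1-X)^{-a-b}\,{}_2F_1(a,b;1;X)^{-2}.
\end{equation}

Suppose first that $\mu(\infty)\neq\infty$. Represent the translation by $2\pi\ii$ by a unipotent matrix $M_0$, and $\mu$ by $M_1\in\mathrm{SL}_2(\C)$. Write the traces of $M_1$ and $M_0M_1$ as $2\cos\pi(a+b)$ and $2\cos\pi(a-b)$. These traces differ, so $a,b\notin\Z$. The Schwarzian derivative of $\tau$ lies in $\Qb(X)$ and defines a Fuchsian equation, so $a$ and $b$ are algebraic. Changing the sign of $M_1$ if necessary, we may assume that their real parts lie in $(0,1]$.

The two traces determine $M_1$ up to conjugation by a translation, and they are the traces for the Gauss pair $((a,b),(1,1))$. So, for a suitable constant, $\tau^*$ has the same monodromy as $\tau$. If $\tau\neq\tau^*$, then the function
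$$
\frac{\tau''}{\tau'}-\frac{2\tau'}{\tau-\tau^*}
$$
is invariant under simultaneous homographies, hence lies in $\C(X)$. Since $\tau'\in\cK$, we get $\tau-\tau^*\in\cK$ in all cases. Thus $\tau^*$ is tame. By \eqref{wronskian}, Case 1 applies to the Gauss pair and shows that $a,b\in\Q$. So $f-\fb_{a,b}\in\cK$ with $\fb_{a,b}\in\cG$.

Suppose now that $\mu(\infty)=\infty$. Then $w_1$ is an eigenvector of $T_0$. It is not proportional to $F$, since otherwise $F$ would be rational. So $T_0$ is diagonalizable on $W$, and $\mu$ is either the identity or an affine map with multiplier different from $1$. Write the multiplier as $e^{2\pi\ii a}$. Then $\tau'\in(1-X)^a\C(X)$. Thus $a$ is algebraic and $(1-X)^a\in\cK$, so $a\in\Q$ by Kronecker's theorem. In particular, $\theta f$ is algebraic.

Take $a\in(0,1]$ and $b=1$, so that $X{\tau^*}'=(1-X)^{a-1}$. For a suitable constant, $\tau-\tau^*$ is invariant around $0$ and $\frac12$, and is multiplied by $e^{2\pi\ii a}$ around $1$. So it is algebraic, and $f-\fb_{a,1}\in\cK$.
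\end{proof}

\section{Factorization of hypergeometric series}\label{factor}

In this section, all pairs are admissible with $r\leq s$ and $k\geq2$, so that $F,y\in V$. The field $\Omega$ is generated by finitely many of the spaces $V$, hence $\Gamma$ is reductive.

\subsection{A factorial ring}

Let $\Gamma'$ be the derived group of the identity component of $\Gamma$. Let $\fg$ be its Lie algebra and $E\subset\Omega$ its fixed field. The field $E$ contains every element of $\Omega$ which is algebraic over $\cE$, because $\cE$ is a union of Picard--Vessiot extensions with commutative groups.

The Picard--Vessiot ring of $\Omega/E$ is the coordinate ring of a $\Gamma'$-torsor \cite[Theorem 1.28]{vdPS}. It therefore embeds in
$$
\cR:=\Eb[\widetilde\Gamma],
$$
where $\widetilde\Gamma$ is the simply connected cover of $\Gamma'$. The ring $\cR$ is factorial and its group of units is $\Eb^\times$ \cite{Popov}. Elements of $\Lie\Gamma$ extend uniquely to derivations of $\cR$, and those of $\fg$ are $\Eb$-linear. Elements of $\Gamma$ lift to automorphisms of $\cR$.

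Let $\cR=\bigoplus_\omega\cR_\omega$ be the isotypic decomposition under $\fg$, indexed by the dominant weights. We have $\cR_0=\Eb$, and $\Lie\Gamma$ preserves each $\cR_\omega$. Order the weight lattice by an injective real linear form which is positive on the positive roots. For $x\neq0$, let $\tp(x)$ be the largest $\omega$ for which $x$ has a nonzero component in $\cR_\omega$. This is also the largest weight of a maximal torus which occurs in a generic translate of $x$. As $\cR$ is a domain, we get
\begin{equation}\label{top}
\tp(xx')=\tp(x)+\tp(x').
\end{equation}
In particular, if $Z\in\Lie\Gamma$ and $x$ divides $Zx$, then $Zx\in\Eb x$.

\subsection{The $q$-coordinate as a logarithmic derivative}

Let $T_0=T\exp(2\pi\ii N)$ be the Jordan decomposition, so that $N\in\fg$. Apply the Jacobson--Morozov theorem in the centralizer of $T$, which is reductive. We obtain an $\mathfrak{sl}_2$-triple $(N,M,Y)$ in $\fg$ which commutes with $T$, where $[N,Y]=M$. Note that $T$ normalizes $\Lambda$.

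For each pair, the fixed space of $T$ in $V$ is an irreducible $\mathfrak{sl}_2$-module of dimension $k$. Moreover, $NF=0$ and $Ny=F$. So $MF=(k-1)F$ and $YF\in(k-1)y+\C F$. Factoring $F$ into primes $\varpi$ of $\cR$, counted with multiplicity, we obtain the basic formula
\begin{equation}\label{log derivative}
(k-1)\tau\equiv\frac{YF}F=\sum_{\varpi\mid F}\tau_\varpi\mod\C,\qquad\tau_\varpi:=\frac{Y\varpi}\varpi.
\end{equation}

The one-parameter groups generated by $N$ and $M$ preserve each prime factor of $F$ up to units. So $N\varpi=0$ and $M\varpi=\nu(\varpi)\varpi$, where the $\nu(\varpi)$ are nonnegative integers with sum $k-1$. We call $\varpi$ \emph{active} if $\nu(\varpi)>0$. In that case $\varpi$ does not divide $Y\varpi$, so $\tau_\varpi$ has a simple pole along $\varpi$. Otherwise $\tau_\varpi=0$.

We call an active prime \emph{good} if it divides $Z\varpi$ and $[Z,Y]\varpi$ for all $Z\in\Lie\Lambda$. The automorphism $T$ permutes the prime factors of $F$, and it preserves $\nu$ and goodness.

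\begin{Lemma}\label{poles}
Let $\Psi=\sum e_\varpi\tau_\varpi$ be a nonempty sum over pairwise non-associate active primes, with $e_\varpi\in\C^\times$. Then $\Psi\notin\Eb$. If $Z\Psi\in\Eb$ for all $Z\in\Lie\Lambda$, then all these primes are good. Conversely, if $\varpi$ is good, then $Z\tau_\varpi\in\C$ for all $Z\in\Lie\Lambda$.
\end{Lemma}

\begin{proof}
The sum $\Psi$ has poles, so it is not in $\Eb$. We have $Z\tau_\varpi=ZY\varpi/\varpi-(Y\varpi)(Z\varpi)/\varpi^2$. If $Z\Psi$ has no double pole, then each $\varpi$ divides $Z\varpi$. In that case $Z\varpi\in\Eb\varpi$, whence $Z\tau_\varpi=[Z,Y]\varpi/\varpi$. If $Z\Psi$ has no pole at all, then $\varpi$ also divides $[Z,Y]\varpi$. The quotient is then an eigenvalue of the element $[Z,Y]$ of $\fg$, so it is a complex number.
\end{proof}

\subsection{The prime factors of $F$}

We use the classification of hypergeometric groups; see \cite[Theorem 6.5]{BH} and \cite[3.5.6--3.5.8]{Katz}.

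\begin{theoC}[Beukers, Heckman; Katz]
Let $\bP$ be irreducible with $r=s$. Let $m$ be the largest integer such that $\ba$ and $\bb$ are invariant modulo $\Z$ under translation by $1/m$. Then $V$ is induced from an irreducible hypergeometric module of rank $n=r/m$ in the variable $z^{1/m}$. For that module, the derived group of the identity component of the Galois group is trivial, $\mathrm{SL}_n$, $\mathrm{Sp}_n$ or $\mathrm{SO}_n$.
\end{theoC}

Thus, for $r=s$, the space $V$ is a sum of $m$ \emph{blocks}, which $T_0$ and $T$ permute cyclically. The trivial group does not occur, because $N\neq0$ on $V$. Since $T_0F=F$, the series $F$ has a nonzero component in each block.

For each block, some conjugate of $T_1$ acts on it as a pseudo-reflection and acts trivially on the other blocks. A pseudo-reflection which normalizes $\mathrm{SO}_n$, $n\geq3$, is an orthogonal reflection. For $n=4$, it exchanges the two simple ideals of $\mathfrak{so}_4$. So this conjugate of $T_1$ centralizes none of the simple ideals of $\fg$ which act on the given block. It centralizes those which act on the other blocks, or on a module with $r<s$. This has two consequences.

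$\bullet$ No simple ideal acts on two blocks. In particular, $F$ generates $V$ as a $\fg$-module.

$\bullet$ By \eqref{top}, a series $F$ with $r=s$ and a series $F$ with $r<s$ have no common prime factor.

\smallskip
We call $((2a,1-2a,\frac12),(1,1,1))$, with $a\in\Q\cap(0,\frac12)$, a \emph{Clausen pair}.

\begin{propo}\label{factors}
Let $r=s$. The active primes of $F$ are either all good or all not good. If $\bP$ is reduced, then one of the following holds, up to units:
\begin{enumerate}
\item $F$ is prime;
\item $F$ is a product of two non-associate active primes, exchanged by $T$;
\item $F$ is the square of a prime, and $\bP$ is a Clausen pair;
\item $F=\varpi_1\varpi_2$ with only $\varpi_1$ active, $\bP$ is a Bailey pair, and $\varpi_1\in\cR_\omega$ for a weight $\omega$ which is not fixed by $T_1$.
\end{enumerate}
\end{propo}

\begin{proof}
The weight $\tp(F)$ is the highest weight of a block. It is a fundamental weight, except for $\mathrm{SO}_3$, where it is $2\omega$, and for $\mathrm{SO}_4$, where it is $\omega+\omega'$. Here $\omega$ and $\omega'$ are fundamental weights of ideals isomorphic to $\mathfrak{sl}_2$. Assume that $F$ is not prime. By \eqref{top}, we are in one of these two cases, and $F=\varpi_1\varpi_2$ with $\varpi_1,\varpi_2$ prime. Whatever the order, each $\tp(\varpi_j)$ is one of these fundamental weights.

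We may choose the order so that the fundamental weights of any given simple ideal are much larger than the others. Doing so for each ideal, we see that $\varpi_j$ has components only in $\cR_0$ and in the $\cR_\omega$, where $\omega$ is the fundamental weight of an ideal acting on $V$. On $\cR_\omega$, the eigenvalues of $M$ are $\pm1$ if $N$ has a nonzero projection to this ideal, and $0$ otherwise. So $\nu(\varpi_j)\in\{0,1\}$.
\medskip

$\bullet$ \emph{Case 1: the group is $\mathrm{SO}_3$.} Let $2\omega_l$ be the highest weight of the $l$-th block. Varying the order, we see that each $\varpi_j$ has a nonzero component $\varpi_{j,l}$ in each $\cR_{\omega_l}$. As $N$ is nonzero on every block, we get $\nu(\varpi_j)=1$, $k=3$ and $\varpi_j=\sum_l\varpi_{j,l}$. The monodromy of a block is then generated by a unipotent element and a reflection, so it lies in $\mathrm O_3$.

It follows that a central element $Z$ of $\Lie\Gamma$ kills $F$, and then $\varpi_j$ divides $Z\varpi_j$. So the goodness of $\varpi_j$ means that $\varpi_j$ is an eigenvector of certain elements of $\fg$, which do not depend on $j$. Each $\varpi_{j,l}$ is killed by $N$. Hence the $\fg$-modules generated by $\varpi_1$ and $\varpi_2$ are isomorphic, by a map sending $\varpi_1$ to $\varpi_2$. So both primes are good, or neither is.

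Let $\bP$ be reduced. An element of $\mathrm O_3$ of determinant $-1$ has eigenvalues $-1,x,1/x$. So the reduced pair which induces $\bP$ is a Clausen pair. The multiplication formula for Pochhammer symbols and Clausen's formula give
$$
F=\frac1m\sum_{l=0}^{m-1}u_l^2,\qquad u_l:={}_2F_1\big(a,\tfrac12-a;1;\zeta_m^lz^{1/m}\big).
$$
The $u_l$ are solutions for the pair induced from a Gauss pair, so we may assume that they lie in $\cR$. The components of $F=\varpi_1\varpi_2$ in $\cR_{2\omega_l}$ give $\varpi_{j,l}=a_{j,l}u_l$ with $a_{j,l}\in\Eb^\times$. The components in $\cR_{\omega_l+\omega_{l'}}$ show that the $m$ ratios $a_{1,l}/a_{2,l}$ are pairwise opposite. Hence $m\leq2$. If $m=1$, we get (3). If $m=2$, the primes are $u_0\pm\ii u_1$, and we get (2).
\medskip

$\bullet$ \emph{Case 2: the group is $\mathrm{SO}_4$ and $k=3$.} Both primes are active. Their top weights $\omega,\omega'$ are distinct and belong to the same block. On this block $T^m$ is a pseudo-reflection, so it exchanges $\omega$ and $\omega'$. If $T$ fixed the two primes up to units, then each of them would have components in both $\cR_\omega$ and $\cR_{\omega'}$, and their top weights would agree. So $T$ exchanges them. This gives (2) and the assertion on goodness.
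\medskip

$\bullet$ \emph{Case 3: the group is $\mathrm{SO}_4$ and $k=2$.} Only one prime, say $\varpi_1$, is active, so the assertion on goodness is trivial. The automorphism $T$ fixes each prime up to units. We can thus write the highest weight of the $l$-th block as $\omega_l+\omega'_l$ in such a way that the following holds: $\varpi_1$ has a nonzero component in each $\cR_{\omega_l}$ and no other, while $\varpi_2$ has a nonzero component in each $\cR_{\omega'_l}$ and no other outside $\cR_0$. Then $F$ has a nonzero component in every $\cR_{\omega_l+\omega'_{l'}}$. This forces $m=1$.

So $V=\C^2\otimes\C^2$, where $N$ acts on the first factor only and $T_1$ exchanges the two ideals. Let $\bP$ be reduced. Then $\bb=(1,1,\gamma,\gamma)$ with $0<\gamma<1$, and $T_0$ is a proper orthogonal similitude with multiplier $e^{-2\pi\ii\gamma}$. So $e^{\pi\ii\gamma}T_0T_1$ lies in $\mathrm O_4\setminus\mathrm{SO}_4$, and its eigenvalues are $1,-1,x,1/x$. This means that
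$$
\ba=\big(a,b,\tfrac\gamma2,\tfrac{\gamma+1}2\big),\qquad a+b-\gamma\in\{0,1\}.
$$

Let $\bP^*$ be obtained by adding $1-\gamma$ to all the parameters. The solution $F^*:=z^{1-\gamma}F_{\bP^*}$ of $\cL$ is killed by $N$, so $F^*=DF$ for some $D$ in the second ideal. By \eqref{log derivative} we have $D\tau=0$. Hence $\tau F^*=Dy$ is a solution of $\cL$, and therefore $f_{\bP^*}=f_\bP$. Set $\rho(x):=A(x)/B(x+1)$. The coefficients of $z$ in $f_\bP$ and $f_{\bP^*}$ are $\rho'(0)$ and $\rho'(1-\gamma)$, and a direct computation gives
$$
\rho'(0)-\rho'(1-\gamma)=(a+b-\gamma)\,\frac{1-\gamma}2\Big(1+\frac1{\gamma(2-\gamma)}\Big).
$$
So $a+b=\gamma$, and we get (4).
\end{proof}

\section{Proof of Theorem \ref{indep}}\label{proof indep}

Consider a relation $\sum c_if_{\bP_i}=0$, where the $\bP_i$ are distinct reduced pairs with $r_i=s_i$. If $k_i\leq1$, then the automorphism of Lemma \ref{unipotent} gives $c_iw/F_i=0$ for all $w\in V_i$, so $c_i=0$. We may thus restrict ourselves to pairs with $k\geq2$.

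\subsection{Proof of Assertion (1)}

By Proposition \ref{factors}, the active primes of $F$ form a single orbit $O$ under $T$. By \eqref{log derivative}, we have
$$
\tau\equiv\sum_{\varpi\in O}\tau_\varpi\Big/\sum_{\varpi\in O}\nu(\varpi)\mod\C.
$$
So two pairs have the same series $f$ if they share an active prime. Conversely, $O$ is the set of poles of $\tau$. A relation between distinct series gives $\sum c_i\tau_i\in\Omega\cap\cE\subset E$. The orbits are disjoint, so all $c_i$ vanish by Lemma \ref{poles}.

\subsection{Proof of Assertions (2) and (3)}

The two identities follow from Euler's transformation and Clausen's formula. Let $\bP\neq\bP'$ satisfy $f_\bP=f_{\bP'}$, and denote the objects attached to $\bP'$ by primes. By Clausen's identity, we may assume that neither pair is a Clausen pair. The series $F$ and $F'$ have the same active primes.

Suppose that both pairs are of type (1) or (2) in Proposition \ref{factors}. Then $F'=\phi F$, where $\phi$ is killed by $\fg$. Hence $V'=\phi V$. For $u\in\Gamma$, multiplication by $u(\phi)/\phi$ preserves $V$, so this quotient is a constant $\chi(u)$. Thus $V'\simeq V\otimes\chi$, and $\chi(T_0)=1$. As $\bP\neq\bP'$, we have $\chi(T_1)\neq1$. Both $T_1$ and $\chi(T_1)T_1$ are pseudo-reflections of $V$, which forces $r=2$. So $\bP=((a,b),(1,1))$ and $\chi(T_1)=e^{2\pi\ii(a+b)}$. The eigenvalues of $T_0T_1$ on $V'$ now give $\ba'=(1-a,1-b)$.

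Suppose that $\bP$ is of type (4). Then $F'$ has the single active prime $\varpi_1$. If $F'$ were prime, then $V'$ would lie in $\cR_\omega$, which is impossible because $V'$ is stable under $T_1$. So $\bP'$ is also of type (4), and $\bP=\bB(a,b)$ and $\bP'=\bB(a',b')$ are Bailey pairs. Then $f_{a,b}=f_{a',b'}$ by Lemma \ref{bailey}. Since $a+b<1$ and $a'+b'<1$, the previous paragraph gives $\bP=\bP'$, a contradiction. This proves (2).

Finally, $\fb_{a,b}=\fb_{1-a,1-b}$, and $\fb_{a,1-a}$ is the series of the pair $((a,1-a,\frac12),(1,1,1))$, which satisfies $H$. So every element of $\cG$ comes from a pair satisfying $H$ or from a Bailey pair. The identities in (2) involve only pairs satisfying $H$, and (3) follows.\hfill$\square$

\section{Proof of Theorem \ref{main}}\label{proof main}

The implication $(ii)\Rightarrow(i)$ is contained in Proposition \ref{frobenius}. We assume $(i)$.

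\subsection{Reduction to algebraic data}\label{specialization}

The parameters and the $c_i$ generate the coordinate ring of an irreducible variety over $\Qb$. Choose a $\Qb$-point at which the nonconstant parameters and the nonconstant differences of parameters take non-real values. Specializing at this point preserves admissibility. It does not change $f$, whose coefficients are algebraic.

So we may assume that the parameters and the $c_i$ are algebraic, that the $\bP_i$ are distinct and that the $c_i$ are nonzero. The sum $\sum c_i\tau_i$ is tame.

\subsection{The pairs with $r>s$}

Set $\Phi:=\sum_{r_i\leq s_i}c_i\tau_i$. For $\lambda\in\Lambda$, the element $\lambda\Phi-\Phi$ lies both in the Picard--Vessiot field of the $\wV_i$ with $r_i\leq s_i$ and in that of the $\wV_i$ with $r_i>s_i$. The intersection of these fields is the Picard--Vessiot field of a differential module which is regular at $0$ and $\infty$ and has no other singularity. Hence
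\begin{equation}\label{in E}
\lambda\Phi-\Phi\in\cE\qquad\text{for all }\lambda\in\Lambda.
\end{equation}
We write $\Phi=\Phi_1+\Phi_2$, where $\Phi_1$ collects the terms with $k_i\leq1$.

\subsection{The pairs with $k\leq1$}

Consider a term of $\Phi_1$. For $\lambda\in\Lambda$, we have $\lambda F_i\in F_i+V_i$ and $\lambda y_i\in y_i+\C F_i+V_i$. Applying the automorphism of Lemma \ref{unipotent} to \eqref{in E}, we get $w/\lambda F_i=w/F_i$ for all $w\in V_i$. So $F_i\in\cK$. By \eqref{growth} we have $r_i=s_i$, and by Lemma \ref{lemma H} all the functions $\Delta_t$ of $\bP_i$ are nonnegative.

Away from the jumps in $(0,1)$, the sum $\Delta_t(x)+\Delta_{-t}(1-x)$ equals $k_i$ minus the number of $1$'s in $\ba$. If $k_i=0$, then $\Delta_t$ vanishes on $(0,1)$, which is impossible. So $k_i=1$, and every $\Delta_t$ takes only the values $0$ and $1$. By the interlacing criterion \cite[Theorem 4.8]{BH}, $V_i$ consists of algebraic functions. In particular,
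\begin{equation}\label{cocycle}
\lambda\Phi_1-\Phi_1=\sum_{k_i=1}c_i\frac{w_i(\lambda)}{F_i},\qquad w_i(\lambda):=\lambda y_i-y_i\in V_i,
\end{equation}
is an algebraic function.

\subsection{The pairs with $k\geq2$}

We apply Section \ref{factor} to the terms of $\Phi_2$. By \eqref{in E} and \eqref{cocycle}, we have $\lambda\Phi_2-\Phi_2\in E$ for all $\lambda\in\Lambda$, hence $Z\Phi_2\in E$ for all $Z\in\Lie\Lambda$. Expand $\Phi_2$ by \eqref{log derivative}. By Lemma \ref{poles}, only good primes have a nonzero coefficient.

Divide the indices into three classes: $I_<$, where $r_i<s_i$; $I_+$, where $r_i=s_i$ and all active primes are good; and $I_-$, where $r_i=s_i$ and none is good. By Proposition \ref{factors} and the remarks before it, this is a partition, and different classes have no active prime in common. Lemma \ref{poles} now gives the following.

$\bullet$ The sum $\sum_{I_-}c_i\tau_i$ is constant. So $\sum_{I_-}c_if_{\bP_i}=0$.

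$\bullet$ The sum $\sum_{I_<}c_i\tau_i$ is tame. By Lemma \ref{borel}, $\sum_{I_<}c_if_{\bP_i}$ is rational.

$\bullet$ For $i\in I_+$, the element $\tau_i$ is tame. Moreover, $\theta\tau_i$ is transcendental. Otherwise $D\mapsto D\tau_i$ would be a character of the semisimple algebra $\fg$, whereas $N\tau_i=1$. By Proposition \ref{one pair}, we get $f_{\bP_i}\in\cG+\cK$.

In particular, $\Phi_2$ is tame, so the sum \eqref{cocycle} lies in $\cE$.

\subsection{The algebraic terms}\label{algebraic terms}

Let $W$ be the direct sum of the spaces $V_i$ which occur in \eqref{cocycle}. We claim that the homomorphism $\lambda\mapsto(w_i(\lambda))_i$ maps $\Lambda$ onto $W$. The argument is an easy case of Andr\'e's theorem on primitives of algebraic functions \cite[p.~149]{Andre}.

Let $\Omega_1$ be the finite Galois extension of $\C(z)$ generated by these $V_i$. By Lemma \ref{unipotent}, the $y_i$ generate a Picard--Vessiot extension of $\Omega_1$ with group $W$. Suppose that a linear form $\ell\neq0$ on $W$ vanishes on the image of $\Lambda$. There is an element $I$ of this extension with $uI=I+\ell(u)$ for all $u\in W$. Then $\theta I\in\Omega_1$ and $I\in\cK$.

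Consider the differential $dI$ on the curve with function field $\Omega_1$, and reduce it modulo the maximal ideals of a suitable finitely generated ring. Each reduction has a formal primitive at one point. It is therefore killed by the Cartier operator, and so it has no residues. Hence $dI$ has no residues. On the other hand, let $e$ be the order of $T_0$ on $\Omega_1$. Then $T_0^e$ is the element $(2\pi\ii eF_i)_i$ of $W$. The values of $\ell$ on its conjugates are $2\pi\ii$ times the residues of $dI$ above $0$. These conjugates span $W$, because the $V_i$ are irreducible and pairwise non-isomorphic. So $\ell=0$, and this contradiction proves the claim.

Consequently $w/F_i\in\cE$ for all $w\in V_i$. So $T_1$ acts on $V_i$ as a scalar, and $r_i=1$. Thus $\bP_i=((a),(1))$ for some $a$. This pair satisfies $H$, so $f_{\bP_i}\in\cG$.

\subsection{Last step in the proof}

We have shown that $f=\sum_{g\in\cG}c(g)g+\kappa+f_>$, as in Proposition \ref{frobenius}. That proposition gives $\kappa+f_>=0$ and \eqref{equivariant}. The elements of $\cG$ are linearly independent by Theorem \ref{indep}, so $(ii)$ holds.\hfill$\square$

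\section{Proofs of Theorems \ref{converse} and \ref{single}}\label{proof last}

\subsection{Proof of Theorem \ref{converse}}

Assume that $H$ holds, and set $\phi(z):=\sum_t\sigma_t(c)f_{t\bP}(C'_\bP z)$. If $p\nmid d$, then Theorem B gives \eqref{DD} for $\phi$ at the primes above $p$. If $p\mid d$, then $\phi(dz)\equiv0\bmod p$, because $\theta\phi$ is integral. In both cases $\exp(\phi(dz))$ is integral above $p$. This proves Assertion (2), and the sufficiency of $H$ in Assertion (1).

Conversely, assume that $\exp(S_\bP)$ is $N$-integral. Suppose that $r\neq s$. Then Lemma \ref{borel} and Proposition \ref{frobenius} give $S_\bP=0$. We show that this is impossible.

If $r<s$ and $z>0$, then each $f_{t\bP}(z)$ is a mean of the numbers $h_{t\bP}(n)$ with weights $Q_{t\bP}(n)z^n$. These numbers tend to $-\infty$, so $S_\bP(z)\to-\infty$ as $z\to+\infty$.

If $r>s$, then for each conjugate we have $Q(n)\asymp n!^{r-s}n^e$ for some real $e$. Hence $\sum_{0<j<n}Q(j)Q(n-j)=O(Q(n)/n)$. So the coefficients of $1/F$ are $O(Q(n))$, and those of $f$ are $Q(n)(h(n)+o(1))$. As $h(n)\to+\infty$, the coefficients of $S_\bP$ are eventually positive.

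Thus $r=s$. By Theorem \ref{main}, $S_\bP$ is a linear combination of elements of $\cG$. The terms of $S_\bP$ have positive multiplicities. So Theorem \ref{indep} shows that each conjugate of $\bP$ satisfies $H$ or is a Bailey pair. If $\bP$ were a Bailey pair, then $(-1)\bP$ would do neither, by Section \ref{bad conjugate}. Hence $\bP$ satisfies $H$.\hfill$\square$

\subsection{Proof of Theorem \ref{single}}

Let $q_\bP$ be $N$-integral. As in Section \ref{specialization}, we may assume that the parameters are algebraic. Proposition \ref{frobenius} applies to $f_\bP$: directly if $r>s$, by Lemma \ref{borel} if $r<s$, and by Proposition \ref{one pair} if $r=s$. It shows that $f_\bP$ is zero or is an element $g$ of $\cG^+$ fixed by $\Gal(\Qb/\Q)$. Conversely, $\exp(g)$ is $N$-integral for every such $g$. It remains to list the fixed elements.

By Theorem \ref{indep}, a pair satisfying $H$ which is neither a Gauss pair nor a Clausen pair gives a fixed element if and only if it is $R$-partitioned. Clausen pairs give the same series as Gauss pairs.

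For $a,b\in\Q\cap(0,1)$, each of $f_{a,b}$ and $\fb_{a,b}$ is fixed if and only if every conjugate of $\{a,b\}$ is $\{a,b\}$ or $\{1-a,1-b\}$. There are $28$ such couples; see \cite{Roques1} or \cite[Table 1]{MS}. Four of them satisfy $a+b=1$, and for these both series come from $R$-partitioned pairs. Up to Euler's identity, the others form the set $\mathcal T$.

Finally, the coefficient of $z$ in $\fb_{a,1}$ is $(2-a)/4$. So $\fb_{a,1}$ is fixed exactly when $a=\frac12$ or $a=1$. Deleting the common entries in $\bB(\frac12,1)$ and $\bB(1,1)$ gives the two pairs in (3).\hfill$\square$

\begin{Remark}
The series $\fb_{1/2,1}$ is not a linear combination of elements of $\cG$, so Theorem \ref{main} does not extend to reducible pairs. Indeed, $1+\theta\fb_{1/2,1}=\sqrt{1-X}/(1-2X)$ is algebraic. By Section \ref{algebraic terms}, the elements of $\cG$ with $k\leq1$ come from the pairs $((a),(1))$, for which $1+\theta f=(1-z)^{a-1}$. In a combination equal to $\fb_{1/2,1}$, the sum of the $c_i\tau_i$ with $k_i\geq2$ would therefore have an algebraic derivative. It would be killed by $\fg$, hence empty by Lemma \ref{poles}. But $\sqrt{1-X}/(1-2X)$ is ramified above $z=0$, so it is not a combination of powers of $1-z$.
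\end{Remark}

\end{document}
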